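# Confidence sets and sparsity tests in regression with unknown design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when honest confidence sets for a sparse regression vector can adapt to its sparsity, for arbitrary sample size and dimension and for sub-Gaussian designs with unknown, well-conditioned covariance. We also find the minimax rate of the associated composite testing problem. For a null hypothesis of sparsity $k_0\ge p^{1/2+\zeta}$, the squared rate is $k_0/(n\log p)$. This is smaller by a factor $\log^2p$ than the best earlier bound for unknown covariance. It holds up to $k_0\asymp n/\log^5p$, and this limit cannot be raised in general. The main tool is a matrix, learned from the data, that inverts an unstructured covariance matrix on all sparse vectors.

## 1. Introduction

Suppose that we observe $(Y,X)$ from the linear model
$$Y=X\theta+\varepsilon,\tag{1}$$
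where the $n\times p$ matrix $X$ has i.i.d. rows $X_i$, and $\varepsilon\sim N(0,I_n)$ is independent of $X$. The rows are sub-Gaussian and $\Sigma=EX_1X_1^T$ is well conditioned (Condition 1 below). Their law is otherwise unknown, and guarantees are meant uniformly over it.

Write $B_0(k)$ for the vectors with at most $k$ nonzero entries. The squared minimax rate of estimation over $B_0(k)$, in the Euclidean norm $\|\cdot\|$, is
$$r(k)=\frac kn\log\frac{ep}{k};$$
see Verzelen (2012). For $1\le k_0<k_1\le p$, let
$$\tilde B_0(k_1,\rho)=\{\theta\in B_0(k_1):\|\theta-B_0(k_0)\|\ge\rho\},\qquad\Theta(\rho)=B_0(k_0)\cup\tilde B_0(k_1,\rho).$$

Fix $0<\alpha<1/3$. A confidence set $\mathcal C$ is *honest* over $\Theta$ if $P_\theta(\theta\in\mathcal C)\ge1-\alpha$ for all $\theta\in\Theta$. It is *adaptive* over $\Theta(\rho)$ if, with probability at least $1-\alpha$, its squared diameter $|\mathcal C|^2$ is at most $Lr(k_0)$ when $\theta\in B_0(k_0)$ and at most $Lr(k_1)$ when $\theta\in\tilde B_0(k_1,\rho)$, for some constant $L$. Finally, let $\rho_*$ be the infimum of those $\rho$ for which
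$$H_0:\theta\in B_0(k_0)\quad\text{vs.}\quad H_1:\theta\in\tilde B_0(k_1,\rho)\tag{2}$$
can be tested with maximal errors of the two types summing to at most $\alpha$.

Nickl and van de Geer (2013) took $k_i\sim p^{1-\beta_i}$ and $k_1=o(n/\log p)$. Their main theorem concerns standard Gaussian design with $p\ge n$, $\beta_1\le1/2<\beta_0$ and $k_0=o(\sqrt n/\log p)$. It identifies $n^{-1/4}$ both as the separation needed for honest adaptive confidence sets and as the order of $\rho_*$. The following consequence of our results settles both questions without these restrictions.

**Theorem 1.** *Assume Condition 1. Let $\min(n,p)\to\infty$, let $k_i=\lceil p^{1-\beta_i}\rceil$ with $0<\beta_1<\beta_0\le1$, and let $k_1=o(n/\log p)$. Put $\psi=\min(n^{-1/2},\sqrt p/n)$ if $\beta_1\le1/2$, and $\psi=\min(n^{-1/2},k_1\log p/n)$ otherwise.*

*(i) If $k_0\log p/n=o(\psi)$, honest adaptive confidence sets over $\Theta(\rho)$ exist when $\rho^2\ge C\psi$ and do not exist when $\rho^2\le c\psi$. If $\psi=O(k_0\log p/n)$, they exist with $\rho=0$.*

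*(ii) The minimax rate of testing in (2) satisfies*
$$\rho_*^2\asymp\begin{cases}\psi+k_0\log p/n,&\beta_0>1/2,\\ \sqrt p/n,&\beta_0=1/2,\\ k_0/(n\log p),&\beta_0<1/2.\end{cases}$$

Part (i) proves the general rate that Nickl and van de Geer gave as a heuristic summary. Their lower bounds require i.i.d. design entries. Their upper bound for $p\le n$ and $\beta_1\le1/2$ requires bounded i.i.d. entries and a known bound on a norm of $\theta$. Carpentier (2015) gave computationally feasible confidence sets for $p\gg n$, and Cai and Guo (2018) studied the related problem of loss estimation. As a rate for detecting $\theta\ne0$, the quantity $\psi$ goes back to Ingster, Tsybakov and Verzelen (2010). Its sharp nonasymptotic form, for isotropic designs, is due to Carpentier et al. (2019, 2022).

Part (ii) is the harder result. The closest work is Carpentier and Verzelen (2021), which builds on their analysis of the sequence model (2019). They obtained the first and third rates for *standard Gaussian* design and $p\ge n^{1+\zeta}$. For unknown covariance and noise level, with $k_0\ge p^{1/2+\zeta}$, they left a gap between $k_0/(n\log p)$ and $k_0\log p/n$. Even with known noise level, we know of no earlier upper bound below $k_0\log p/n$ when $\Sigma$ is unknown.

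The obstacle is that $\Sigma^{-1}$ cannot be estimated, while the usual debiasing argument [e.g., Javanmard and Montanari (2014)] requires $k_0\ll\sqrt n$. We show in Lemma 3 that one can nevertheless learn a matrix $M$ of bounded norm such that $M\Sigma$ is close to the identity as a bilinear form on sparse vectors. The construction uses the approachability principle of Blackwell (1956) with exponential weights. Debiasing with predictable matrices appears, for a different purpose, in Deshpande, Javanmard and Mehrabi (2019).

We combine this with Fourier statistics of the kind used by Jin (2008) and by Carpentier and Verzelen. The Poisson estimator of Beskos et al. (2006) makes these statistics unbiased for non-Gaussian designs. Our lower bounds use moment matching [Lepski, Nemirovski and Spokoiny (1999)] and priors that couple $\Sigma$ with $\theta$ [Cai and Guo (2017)].

## 2. Main results

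All results in this section are nonasymptotic. Put $\ell=\log(ep)$ and
$$\psi(k)=\min\Big\{\frac1{\sqrt n},\frac kn\log\Big(1+\frac{\sqrt p}k\Big)\Big\},\qquad
\omega(k)=\begin{cases}\dfrac kn\log\dfrac{e\sqrt p}{k},&k\le\sqrt p,\\[2mm] \dfrac{k}{n\log(ek/\sqrt p)},&k>\sqrt p.\end{cases}$$
In summary, the best squared diameter of a confidence set is $r(k_0)+\psi(k_1)$, whereas the squared rate of testing is $\omega(k_0)+\psi(k_1)$.

**Condition 1.** For known constants $\kappa,\Lambda\ge2$:

(a) $E\exp\{(u^TX_1)^2/(\kappa^2\|u\|_\Sigma^2)\}\le2$ for all $u\ne0$, where $\|u\|^2_\Sigma=u^T\Sigma u$;

(b) $\Lambda^{-1}I\preceq\Sigma\preceq\Lambda I$.

From now on, $c,C,L$ denote positive constants that depend only on $\alpha,\kappa,\Lambda$.

### 2.1. Adaptive confidence sets

**Theorem 2.** *Assume Condition 1 and $2k_0\le k_1\le p$.*

*(A) Lower bound. Fix any one design law, which may be known. If $\rho^2\le c\psi(k_1)$ and $\mathcal C$ is honest over $\Theta(\rho)$ under this law, then $P_0(|\mathcal C|^2\ge c\psi(k_1))>\alpha$.*

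*(B) Upper bound. There is a ball $\mathcal C$, honest over $B_0(k_1)$, such that for every $k\le k_1$ with $r(k)\le c$,*
$$\sup_{\theta\in B_0(k)}P_\theta\big(|\mathcal C|^2>L\{r(k)+\psi(k_1)\}\big)\le\alpha.$$

*(C) Separation. If $r(k_1)\le c$ and $\psi(k_1)\le\max\{r(k_0),\rho^2/C\}$, there is an honest adaptive confidence set over $\Theta(\rho)$.*

Thus the critical separation has the same order for every design in the class, known or unknown.

### 2.2. The composite testing problem

**Theorem 3.** *Assume Condition 1, $3k_0\le k_1\le p$ and $\delta_0:=k_0\ell/n\le c$.*

*(A) Lower bound.* $\ \rho_*^2\ge c\{\omega(k_0)+\psi(k_1)\}$.

*(B) Upper bound.* $\ \rho_*^2\le C\{\omega(k_0)+\psi(k_1)+\delta_0^{3/2}\}$.

*(C) The last term is needed. If $p\ge n^{3/2+\zeta}$ for some $\zeta>0$, and $k_1\ge n/\ell$, then $\rho_*^2\ge c_\zeta\delta_0^{3/2}$.*

Since $\omega(k)\ge k/(n\ell)$, we obtain
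$$\rho_*^2\asymp\omega(k_0)+\psi(k_1)\qquad\text{whenever }k_0\le n/\ell^5.$$
This covers the whole range of Theorem 1, which therefore follows from Theorems 2 and 3.

Under the conditions of (C), the rate is determined for all $k_0\le cn/\ell$. For known $\Sigma=I$ and $k_0\ge p^{1/2+\zeta}$, the rate of Carpentier and Verzelen (2021) stays at $k_0/(n\ell)$ throughout this range. In that regime, not knowing $\Sigma$ starts to cost exactly at $k_0\asymp n/\ell^5$.

### 2.3. Unknown noise level

Let $\bar\rho_*$ be defined like $\rho_*$, but with $\varepsilon\sim N(0,\sigma^2I_n)$, $\sigma>0$ unknown, and separation $\sigma\rho$. Clearly $\bar\rho_*\ge\rho_*$.

**Theorem 4.** *Assume the conditions of Theorem 3.*

*(A) If $k_1\le cn/\ell^5$, then $\bar\rho_*^2\le C\omega(k_1)$.*

*(B) If $p\ge n^{3/2+\zeta}$ and $k_1\ge n/\ell$, then $\bar\rho_*^2\ge c_\zeta\delta_0$.*

The lower bounds in Theorems 3 and 4 hold already for Gaussian designs. Hence both ends of the gap left by Carpentier and Verzelen are attained. Their lower bound is the true rate in case (A) with $k_1\asymp k_0$, and their upper bound is the true rate in case (B).

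We do not determine $\bar\rho_*$ between these two cases. Nor do we determine $\rho_*$ for $n/\ell^5<k_0\le cn/\ell$ when the conditions of Theorem 3(C) fail. Our procedures use exhaustive search, and we make no claim about computation.

## 3. Proofs

Lower bounds are proved in Section 3.1 and upper bounds in Section 3.2. The four lemmas used in Section 3.2 are in Section 3.3. The hypotheses $r(k)\le c$ and $\delta_0\le c$ allow us to take $n$ large.

### 3.1. Proofs of lower bounds

Throughout, $\eta>0$ is a small constant.

#### 3.1.1. Proof of Theorem 2(A)

Define a prior $\pi_k$ as follows. Form $k$ disjoint groups of $B=\lfloor p/k\rfloor$ coordinates. In each group, choose one coordinate uniformly and give it the value $\pm b$ with a fair sign. If $\theta,\theta'$ are independent draws and $0\le tb^2\le\eta\log(1+\sqrt p/k)$, then
$$Ee^{t\theta^T\theta'}=\Big(1+\frac{\cosh(tb^2)-1}{B}\Big)^k\le\exp\Big\{\frac{k^2}p(e^{tb^2}-1)^2\Big\}\le e^{\eta^2}.\tag{3}$$

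Take $k=k_1$ and $\|\theta\|^2=\eta\psi(k_1)/\Lambda$, so that $n\|\theta\|^4\le\eta^2$. The variable $(X_1^T\theta)(X_1^T\theta')$ has sub-exponential norm at most $C\|\theta\|^2$. The mixture $P_\pi$ therefore satisfies
$$1+\chi^2(P_\pi,P_0)=E\big(E_Xe^{(X_1^T\theta)(X_1^T\theta')}\big)^n\le e^{C\eta^2}Ee^{n\theta^T\Sigma\theta'}\le e^{C\eta^2}Ee^{n\Lambda\theta^T\theta'}\le e^{(C+1)\eta^2}.$$
For the middle inequality, expand the exponential and use $E(\theta^T\Sigma\theta')^q=m_q^T\Sigma^{\otimes q}m_q\le\Lambda^q\|m_q\|^2$, where $m_q=E\theta^{\otimes q}$.

The support $H$ of the prior has squared distance at least $\eta\psi(k_1)/(2\Lambda)$ from $B_0(k_0)$. This already gives $\rho_*^2\ge c\psi(k_1)$.

We finish as in Hoffmann and Nickl (2011). Choose $\eta$ so that the total variation distance is below $1-3\alpha$. Honesty gives $P_\pi(\mathcal C\cap H\ne\emptyset)\ge1-\alpha$. Hence $P_0(0\in\mathcal C,\ \mathcal C\cap H\ne\emptyset)>\alpha$, which proves the claim. ∎

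#### 3.1.2. Proof of Theorem 3(A)

It remains to prove $\rho_*^2\ge c\,\omega(k_0)$. Generate the data in reverse order:
$$Y_i\sim N(0,s^2),\qquad X_i\mid Y_i\sim N(\gamma Y_i,\Sigma_0),\qquad s^{-2}=1-\|\gamma\|^2.$$
Completing the square shows that this is a Gaussian regression model with
$$\Sigma=\Sigma_0+s^2\gamma\gamma^T,\qquad\sigma^{-2}=s^{-2}+\gamma^T\Sigma_0^{-1}\gamma,\qquad\theta=\sigma^2\Sigma_0^{-1}\gamma.\tag{4}$$
Condition 1 holds if $\|\gamma\|^2\le1/4$ and $\|\Sigma_0-I\|\le1/2$.

Given $Y$, an orthogonal transformation of the rows turns $X$ into a vector $Z\sim N(\|Y\|\gamma,\Sigma_0)$ and $n-1$ independent $N(0,\Sigma_0)$ vectors. We condition on $Y$ with $\|Y\|^2\le4n$, which fails with probability at most $e^{-cn}$. In this subsection $\Sigma_0=I$, so that $\theta=\gamma$ and $\sigma=1$.

*The case $k_0\le\sqrt p$.* Draw $\gamma$ from $\pi_{k_0}$ under $H_0$ and from $\pi_{2k_0}$ under $H_1$, both with $\|\gamma\|^2=\eta\omega(k_0)$. By (3), both mixture laws of $Z$ are within $C\eta$ of $N(0,I)$ in total variation. The squared separation is $\eta\omega(k_0)/2$.

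*The case $k_0>\sqrt p$.* We may take $p$ large, since otherwise $\omega(k_0)\le C\psi(k_1)$. Let $D=\lceil C_0\log(ek_0/\sqrt p)\rceil$ and $A^2=D/e$. Put
$$x_j=\sin(\phi+\pi j/D),\qquad0\le j<2D,$$
with $\phi=\pi/(2D)$ under $H_0$ and $\phi=\pi/(6D)$ under $H_1$. Let the coordinates of $\gamma$ be i.i.d., equal to $Ax_j/(2\sqrt n)$ with probability $k_0/(4pD^2x_j^2)$, and zero otherwise.

The identity $\sum_jx_j^{-2}=2D^2/\sin^2(D\phi)$ shows that the expected numbers of nonzero coordinates are $k_0/2$ and $2k_0$. With probability $1-C/k_0$, the actual number is at most $k_0$ under $H_0$ and lies in $[3k_0/2,3k_0]$ under $H_1$. Since $|x_j|\ge1/(3D)$, the squared separation is at least $ck_0/(nD)\ge c\,\omega(k_0)$.

Both laws are symmetric, and $\sum_jx_j^m$ does not depend on $\phi$ for $0\le m<2D$. Their moments therefore agree up to order $2D+1$. In particular $\bar g=E\|\gamma\|^2=k_0/(8en)$ is the same under both.

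For the moment fix $s^{-2}=1-\bar g$, and let $f_0,f_1$ be the two densities of one coordinate of $Z$. Each is at least one third of the standard normal density. The Hermite expansion gives
$$\chi^2(f_0,f_1)\le3\Big(\frac{2k_0}p\Big)^2\sum_{q>2D}\frac{A^{2q}}{q!}\le12\,\frac{k_0^2}{p^2}\,4^{-D}.$$
For large $C_0$, the two product laws are as close as we wish.

Finally, $\operatorname{Var}\|\gamma\|^2\le k_0D/n^2$. Condition each prior on the above bounds on the support size and on $|\|\gamma\|^2-\bar g|\le C\sqrt{k_0D}/n$. Together these have probability close to one. Restoring $s^{-2}=1-\|\gamma\|^2$ then moves the law of $Y$ by at most $C\sqrt{k_0D/n}\le C\sqrt{\delta_0}$ in total variation. ∎

#### 3.1.3. Proof of Theorems 3(C) and 4(B)

We may assume that $n$ is large in terms of $\zeta$ and that $k_0\ge\sqrt n$. Otherwise $\delta_0\le C_\zeta\{\omega(k_0)+\psi(k_1)\}$, and Theorem 3(A) applies.

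Let $k_2=\lceil n/(2\ell)\rceil$, so that $k_0\le k_2$ and $k_0+k_2\le k_1$. Form $k_0+k_2$ disjoint groups of $B=\lfloor p/n\rfloor$ coordinates, and choose one coordinate uniformly in each. Let $\gamma_1$ equal $b=(\eta\ell/n)^{1/2}$ on the first $k_0$ chosen coordinates. Let $\gamma_2$ equal $\lambda b(k_0/k_2)^{1/2}$ on the other $k_2$, where $\lambda<1$. Put $\gamma=\gamma_1+\gamma_2$ and $e_i=\gamma_i/\|\gamma_i\|$.

Under $H_1$ take $\Sigma_0=I$. Then $\sigma=1$ and $\|\theta-B_0(k_0)\|^2=\lambda^2\eta\delta_0$. Under $H_0$ take
$$\Sigma_0=I+H,\qquad H=h_1e_1e_1^T+h_2(e_1e_2^T+e_2e_1^T),$$
with the following choices.

- For Theorem 3(C), let $\lambda^2=\eta\sqrt{\delta_0}$, $h_1=-\lambda^2/(1+\lambda^2)$ and $h_2=\lambda/(1+\lambda^2)$. Then $\Sigma_0^{-1}\gamma=(1+\lambda^2)\gamma_1$, and (4) gives $\sigma=1$.
- For Theorem 4(B), let $\lambda^2=\eta$, $h_1=0$ and $h_2=\lambda$. Then $\Sigma_0^{-1}\gamma=\gamma_1$.

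In both cases $\theta\in B_0(k_0)$, $nh_1^2\le\eta k_0\ell$ and $h_2^2\le\eta$. It remains to show that the two mixtures are close.

Replacing the covariance of $Z$ by $I$ under $H_0$ costs at most $C\|H\|_F\le C\sqrt\eta$ in total variation. After this change, $(Y,Z)$ has the same law under both hypotheses. The conditional $\chi^2$-divergence of the remaining $n-1$ vectors, averaged over $Z$, satisfies
$$1+E\chi^2=E\det(I-HH')^{-(n-1)/2},$$
where $H,H'$ come from two independent draws from the posterior given $(Y,Z)$.

Let $N_1,N_2$ count the groups of each kind in which the two draws agree, and put $o_1=N_1/k_0$, $o_2=N_2/k_2$. A $2\times2$ computation gives
$$\det(I-HH')=1-w+h_2^4o_1^2o_2^2,\qquad w=h_1^2o_1^2+2h_2^2o_1o_2.$$
Hence $1+E\chi^2\le Ee^{nw}$.

Given $Y$, the variables $N_1,N_2$ are independent and binomial. Two posterior draws have the same joint law as the true index and one posterior draw. Consider a group with true index $j$ and signal $\beta=EZ_j\le2\sqrt{\eta\ell}$. Its agreement probability is at most
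$$Ee^{\beta Z_j}\cdot E\Big(\sum_{l\ne j}e^{\beta Z_l}\Big)^{-1}\le\frac{e^{2\beta^2}}{B-1}\le q:=\frac{2n}pe^{8\eta\ell},$$
by the inequality between harmonic and arithmetic means.

Choose $\xi=\xi(\zeta)>0$ with $n^{3/2}/p\le p^{-4\xi}$. Put $u=n^{-1/2}p^{-\xi}$ and $\bar N_i=N_i1\{o_i>u\}$. Then
$$o_1^2\le u^2+\bar N_1/k_0,\qquad o_1o_2\le u^2+u\bar N_1/k_0+\bar N_2/k_2.$$
Since $nu\le k_0$ and $n\le2\ell k_2$, it follows that $nw\le3p^{-2\xi}+4\eta\ell(\bar N_1+\bar N_2)$.

The binomial bound gives $P(\bar N_i=m)\le(eq/u)^m$ for $m\ge1$. Therefore
$$Ee^{4\eta\ell\bar N_i}\le1+\sum_{m\ge1}\big(2e\cdot e^{12\eta\ell}p^{-3\xi}\big)^m,$$
which tends to one as $p\to\infty$ if $\eta\le\xi/6$. ∎

### 3.2. Proofs of upper bounds

We split the sample into a fixed number of blocks and write $n$ for the size of one block. This changes all rates by bounded factors. Each new statistic uses a fresh block and is analysed conditionally on the earlier ones.

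"With high probability" (w.h.p.) means that the failure probability is at most a prescribed small multiple of $\alpha$. Constants are chosen in order of appearance, and the $c$ in the hypotheses is chosen last. We write $\Delta=\theta-\hat\theta$, with $\hat\theta$ from Lemma 1.

Say that $k_1$ is in the *sparse zone* if $k_1<\sqrt p$ and $\psi(k_1)<n^{-1/2}$. Outside this zone, $\sqrt{n\wedge p}/n\le2\psi(k_1)$. Inside it, either $k_1\le p^{1/4}$ and $k_1\ell/n\le C\psi(k_1)$, or $p^{1/4}<k_1\le2\sqrt n$ and $\ell\le C\log n$. Hence, in the sparse zone and for large $n$,
$$k_1\ell/n\le c,\qquad\omega(k_1)+(k_1\ell/n)^{3/2}\le C\psi(k_1).\tag{5}$$

#### 3.2.1. Proof of Theorem 2(B) and (C)

If $n$ is below a constant, no $k$ satisfies $r(k)\le c$ and we take $\mathcal C=\mathbb R^p$. Otherwise use Lemma 1 with $\bar k=k_1$.

Outside the sparse zone, take the ball centred at $\hat\theta$ with squared radius $2\Lambda(R+C\sqrt{n\wedge p}/n)_+$, where $R$ is from Lemma 2(a). That lemma gives coverage, and together with Lemma 1 it gives the diameter bound.

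In the sparse zone we adapt a thresholded statistic of Carpentier et al. (2022). By (5), $\|\Delta\|\le1$ w.h.p. Apply Lemma 2(b) and (c) with $M=I$, $w=0$, $k=k_1$ and $S=\operatorname{supp}\Delta$, so that $\nu=\sqrt n\Sigma\Delta$. From two further copies of $\bar Z$, form $U=\sum_{j\in J}\bar Z_j'\bar Z_j''$.

This statistic has mean $\|\nu_J\|^2$. By (14) and Lemma 2(c), its variance is w.h.p. at most $C(k_1^2+\|\nu\|^2)$. We have $\|\nu\|\le\Lambda\sqrt n\|\Delta\|$. Also $\Delta^T\nu_S=\sqrt n\|\Delta\|_\Sigma^2$, so $\|\nu_S\|\ge\sqrt n\|\Delta\|/\Lambda$. Since $\|\nu_{S\setminus J}\|^2\le Cn\psi(k_1)$, we obtain w.h.p.
$$\frac{\|\Delta\|^2}{2\Lambda^2}-C\psi(k_1)\le\frac Un\le2\Lambda^2\|\Delta\|^2+C\psi(k_1).$$
The ball with squared radius $2\Lambda^2(U/n+C\psi(k_1))_+$ proves (B).

For (C), take the ball $\mathcal C$ from (B) at level $\alpha/4$, and note that $\psi(k_1)\le r(k_1)$. If $\psi(k_1)\le r(k_0)$, this ball is adaptive. Otherwise intersect it with
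$$\{\vartheta\in B_0(k_0):\|\vartheta-\hat\theta\|^2\le Cr(k_0)\}\cup\tilde B_0(k_1,\rho).$$
Lemma 1 preserves coverage. If $\theta\in B_0(k_0)$, then w.h.p. $\theta\in\mathcal C$ and $|\mathcal C|<\rho$. In that case $\mathcal C$ misses $\tilde B_0(k_1,\rho)$, and the intersection has squared diameter at most $4Cr(k_0)$. ∎

#### 3.2.2. Proof of Theorems 3(B) and 4(A)

**Proposition 1.** *Let $k_0\le k\le p$, $\delta=k\ell/n\le c$ and $\varrho=\omega(k)+\delta^{3/2}$. The hypothesis $\theta\in B_0(k_0)$ can be tested, with errors summing to at most $\alpha$, against*

*(i) $\{\theta\in B_0(k):\|\theta-B_0(k_0)\|^2\ge C\varrho\}$, by a test that is valid for every noise variance at most one;*

*(ii) $\{\theta\in\mathbb R^p:\|\theta-B_0(k_0)\|^2\ge C(\varrho+\sqrt{n\wedge p}/n)\}$, if $k=k_0$.*

Theorem 3(B) follows from (ii) outside the sparse zone. Inside it, use (i) with $k=k_1$ and (5).

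For Theorem 4(A), compute $\hat\sigma^2=n^{-1}\min_{\vartheta\in B_0(k_1)}\|Y-X\vartheta\|^2$ on one block. In the notation of (13),
$$\|\varepsilon\|^2-\max_{|S|\le2k_1}\|\Pi_S\varepsilon\|^2\le n\hat\sigma^2\le\|\varepsilon\|^2,$$
so $\hat\sigma^2/\sigma^2\in[1/2,2]$ w.h.p. Divide the remaining responses by $\sqrt2\hat\sigma$ and apply (i) with $k=k_1$ at level $\alpha/2$.

**Proof of Proposition 1.** Put $a^2=n\varrho/k$, $p_*=p\wedge k^2$ and $T=\log(ek/\sqrt{p_*})\ge1$. Then
$$1/\ell\le1/T\le a^2\le2\ell,\qquad\delta\ell^2\le a^4.\tag{6}$$

*Step 1: localisation.* Take $\hat\theta\in B_0(k)$ from Lemma 1. If $\theta\in B_0(k)$, then $\|\Delta\|^2\le C\delta$ w.h.p.

In case (ii), first reject if $R>C(\delta+\sqrt{n\wedge p}/n)$. By Lemma 2(a), w.h.p. this accepts under the null, and it rejects whenever $\|\Delta\|^2>C'(\delta+\sqrt{n\wedge p}/n)$. This proves (ii) if $\delta\le\sqrt{n\wedge p}/n$. It also proves (ii) if $k<p^{1/4}$, because then $\delta\le4\varrho$. For such $k$, part (i) follows by thresholding $\|\hat\theta-B_0(k_0)\|$.

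We may therefore assume $k\ge p^{1/4}$ and $\|\Delta\|^2\le C\delta\le1$. In particular, any fixed power of $\ell$ is at most $Ck$.

*Step 2: debiasing and screening.* Take $M,\tilde\Sigma$ from Lemma 3 with $s=2k\wedge p$, and put
$$\mu=\sqrt n\theta,\qquad\hat\mu=\sqrt n\hat\theta,\qquad\nu=\hat\mu+M\Sigma(\mu-\hat\mu).$$
Then $\|\nu-\hat\mu\|^2\le Ck\ell$.

Suppose that $\theta\in B_0(k)$. Let $b=\nu-\mu=(M\Sigma-I)(\mu-\hat\mu)$, and let $I_0$ index the $k$ largest $|b_j|$. We have $\|b\|^2\le Ck\ell$, and Lemma 3 gives $\|b_{I_0}\|^2\le C\delta k\ell$. By (6),
$$\|b_{I_0}\|^2\le\frac{Cka^4}\ell\le Cka^2,\qquad\max_{j\notin I_0}b_j^2\le C\delta\ell,\qquad\sum_{j\notin I_0}b_j^4\le Cka^4.\tag{7}$$

Let $\tilde\nu=\hat\mu+\bar Z$, with $\bar Z$ and $V$ as in Lemma 2(b). W.h.p. $\|\tilde\nu-\nu\|_\infty\le\tau:=C\sqrt\ell$. If $k\ge\sqrt p$, let $J=\{1,\dots,p\}$. Otherwise take $J$ from Lemma 2(c) with $w=\hat\mu$, noting that $\#\{j:|\nu_j|>t\}\le Ck\ell\le Ck^2$.

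In either case, w.h.p. $|J|\le Cp_*$ and $|\nu_j|\le C\sqrt\ell$ for $j\notin J$. If $\theta\in B_0(k)$ has support $S$, then also $\|\nu_{S\setminus J}\|^2\le Cka^2$.

*Step 3: a smooth threshold.* Let $K(y)=(\sin y/y)^8$ and $G=(1-K)^2$. Then $G$ is the Fourier transform of a signed measure on $[-16,16]$ of total variation at most 4. Moreover,
$$0\le G(y)\le\min(1,Cy^4),\qquad1-G(y)\le2\min(1,y^{-8}),\qquad|G^{(q)}|\le4\cdot16^q,$$
and $|G^{(q)}(y)|\le C|y|$ for $q\le3$. Put $x_0=32\sqrt V\,a$ and
$$h_j=\nu_j\,G(\nu_j/x_0)\,1\{j\in J\}.$$

For $j\in J$ we have $|\nu_j-h_j|\le2x_0$. Outside the support of $\theta$ we have $\nu_j=b_j$, so $h_j^2\le\min(b_j^2,Cb_j^4/x_0^2)$. By (7) and Step 2,
$$\|\mu-h\|^2\le Cka^2\qquad\text{if }\theta\in B_0(k).\tag{8}$$

*Step 4: counting large coordinates.* Let $x$ range over $x_0,2x_0,4x_0,\dots$, up to and including the first value that is at least $3\tau$. All these values satisfy $x^2\le C\ell$. Define
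$$G_x=\sum_{j\in J}G(\nu_j/x),\qquad D=\sum_x\frac{x^3}{x_0}(G_x-k_0)_+.$$
Lemma 4 gives unbiased estimators $\hat G_x$ with
$$\operatorname{Var}\hat G_x\le\sum_{j\in J}\sum_{q\ge1}\frac{V^q}{q!\,x^{2q}}G^{(q)}(\nu_j/x)^2.$$

Since $256V/x^2\le T/4$, the terms with $q\ge4$ contribute at most $Cp_*x^{-8}e^{T/4}$. Since $\sum_j\min(1,\nu_j^2/x^2)\le Ck\ell^2$, the terms with $q\le3$ contribute at most $Ck\ell^5$. Using $p_*=k^2e^{2-2T}$, (6) and $\ell^{13}\le Ck$, we get $\operatorname{Var}\hat G_x\le Ck^2(a/x)^8$.

Define $\hat D$ like $D$, with $\hat G_x$ in place of $G_x$. Summing a geometric series gives $E|\hat D-D|\le Cka^2$. Hence $|\hat D-D|\le Cka^2$ w.h.p.

To handle the largest coordinates, put $z_j=(|\tilde\nu_j|-2\tau)_+$ and $F=\|z-B_0(k_0)\|^2$.

Under the null, (7) gives
$$G_x-k_0\le C\|b_{I_0}\|^2/x^2+C\sum_{j\notin I_0}b_j^4/x^4\le Ck(a/x)^4.$$
Outside the support of $\theta$ we also have $z_j\le(|b_j|-\tau)_+$, which vanishes for $j\notin I_0$ when $c$ is small. Therefore
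$$D+F\le Cka^2\qquad\text{if }\theta\in B_0(k_0).\tag{9}$$

For arbitrary $\theta$, we claim that
$$\|h-B_0(k_0)\|^2\le C(D+F+ka^2),\qquad G_{x_0}\le k+D/x_0^2.\tag{10}$$
The second bound is immediate. For the first, let $N(y)=\#\{j:|h_j|>y\}$ and use
$$\|h-B_0(k_0)\|^2=\int_0^\infty2y\,(N(y)-k_0)_+\,dy.$$
We split the integral into three ranges.

- The range $y\le2x_0$ contributes at most $\sum_j\min(h_j^2,4x_0^2)\le8x_0^2G_{x_0}$.
- For $y\ge6\tau$, the inequality $|h_j|>y$ implies $z_j>y/2$. This range contributes at most $4F$.
- The remaining range is covered by the intervals $[y_x,y_{2x}]$, where $y_x=2x(x/x_0)^{1/2}$. On such an interval, $G_x\ge N(y)\{1-2(x/y)^8\}$, whence
$$N(y)-k_0\le2(G_x-k_0)_++4k(x_0/x)^4.$$
As $y_{2x}^2=32x^3/x_0$, these intervals contribute at most $C(D+ka^2)$.

This proves (10).

Now reject if $\hat D+F>C_1ka^2$. By (9), for large $C_1$ the null is accepted w.h.p. For any $\theta$, outside an event of small probability, acceptance implies
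$$\|h-B_0(k_0)\|^2\le Cka^2,\qquad G_{x_0}\le Ck.\tag{11}$$
If $\theta\in B_0(k)$, then (8) and (11) give $\|\theta-B_0(k_0)\|^2\le Cka^2/n=C\varrho$. This proves (i).

*Step 5: arbitrary alternatives.* For (ii), bound (8) is unavailable under the alternative, so we test it. Assume (11), put $d=h-\hat\mu$, and write
$$Q:=\|\mu-h\|_\Sigma^2=\|\mu-\hat\mu\|_\Sigma^2-2(\mu-\hat\mu)^T\Sigma d+d^T\Sigma d.$$

On the support of $\hat\mu$ we have $|d_j|\le|\nu_j-\hat\mu_j|+C\sqrt\ell$. Elsewhere, $|d_j|=|\nu_j-\hat\mu_j|G(\nu_j/x_0)1\{j\in J\}$. The Cauchy–Schwarz inequality and $G_{x_0}\le Ck$ then give
$$\|d\|\le C\sqrt{k\ell},\qquad\|d\|_1\le Ck\sqrt\ell.$$
Cut $d$ into pieces of $k$ entries in order of decreasing modulus. The norms of the pieces sum to at most $\|d\|+\|d\|_1/\sqrt k$. By Lemma 3 and (6),
$$|d^T(\tilde\Sigma-\Sigma)d|\le C\sqrt\delta\,k\ell\le Cka^2.\tag{12}$$

Next, $1-G=2K-K^2$ is the Fourier transform of a $C^1$ function supported in $[-16,16]$. Hence $g(y)=y(1-G(y))$ is the Fourier transform of a finite measure on that interval. For $j\in J$ we have $h_j=\nu_j-x_0g(\nu_j/x_0)$.

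Estimate the first term by a fresh copy of $\tilde\nu_j$ and the second by Lemma 4. This yields an unbiased estimator $\hat d$ of $d$ whose random part is supported on $J$. Its covariance has norm at most
$$C\{1+x_0^2(e^{256V/x_0^2}-1)\}\le Ce^{T/4}.$$

Let $\hat d'$ be an independent copy of $\hat d$. Compute fresh copies $R'$ and $\bar Z'$ of the statistics in Lemma 2, the latter with $M=I$, and put
$$\hat Q=nR'-2\bar Z'^T\hat d+\hat d^T\tilde\Sigma\hat d'.$$
By Lemma 2(a), $nR'$ is w.h.p. within $C(\sqrt{n\wedge p}+\sqrt{k\ell})$ of $\|\mu-\hat\mu\|_\Sigma^2$. By (14), the other two terms have standard deviation at most
$$C\big(e^{T/4}\sqrt{p_*}+e^{T/8}\sqrt{k\ell}\big)\le Ck/T\le Cka^2,$$
where we used $\sqrt{p_*}=ke^{1-T}$ and $e^T\le e\sqrt k$. Together with (12), this shows that w.h.p.
$$|\hat Q-Q|\le C(ka^2+\sqrt{n\wedge p}).$$

As a last stage, reject if $\hat Q>C_2(ka^2+\sqrt{n\wedge p})$. By (8), for large $C_2$ the null is accepted w.h.p. For any $\theta$, outside an event of small probability, acceptance at every stage implies
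$$\|\mu-B_0(k_0)\|^2\le2\Lambda Q+2\|h-B_0(k_0)\|^2\le C(ka^2+\sqrt{n\wedge p}).$$
This proves (ii). ∎

### 3.3. Remaining proofs

Let $\hat\Sigma=X^TX/n$, and let $\Pi_S$ project onto the span of the columns of $X$ indexed by $S$. We use two standard consequences of Bernstein's inequality and a union bound over supports and nets; compare Lemma 1 of Nickl and van de Geer (2013). If $r(s)\le c$, then w.h.p., for all $u,v\in B_0(s)$ and all nonempty $S$,
$$|u^T(\hat\Sigma-\Sigma)v|\le C\sqrt{r(s)}\,\|u\|_\Sigma\|v\|_\Sigma,\qquad\|\Pi_S\varepsilon\|^2\le C_0\,n\,r(|S|).\tag{13}$$

Also, if $U,U'$ are independent with means $u,u'$ and covariances $\Gamma,\Gamma'$, direct expansion gives
$$\operatorname{Var}(U^TAU')\le\|A\|^2\big(\|\Gamma\|\operatorname{tr}\Gamma'+\|\Gamma'\|\|u\|^2+\|\Gamma\|\|u'\|^2\big).\tag{14}$$

#### 3.3.1. Preliminary estimators

Lemma 1 and parts (b) and (c) of Lemma 2 hold for every noise variance at most one.

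**Lemma 1.** *For each $\bar k$ there is an estimator $\hat\theta\in B_0(\bar k)$ with the following property. If $\theta\in B_0(k)$, $k\le\bar k$ and $r(k)\le c$, then $\|\hat\theta-\theta\|_\Sigma^2\le Cr(k)$ w.h.p.*

*Proof.* Following Birgé and Massart (2001), minimise $\|Y-X\vartheta\|^2/n+4C_0r(\|\vartheta\|_0)$ over $B_0(\bar k)$, with $r(0)=0$. Let $\hat s=\|\hat\theta\|_0$. The function $r$ is increasing and subadditive, so (13) gives
$$2|\varepsilon^TX\Delta|/n\le\|X\Delta\|^2/(2n)+2C_0\{r(\hat s)+r(k)\}.$$
Comparing the criterion at $\hat\theta$ and at $\theta$ yields $\|X\Delta\|^2/(2n)+2C_0r(\hat s)\le6C_0r(k)$. Thus $r(\|\Delta\|_0)\le4r(k)$, and the first bound in (13) finishes the proof. ∎

**Lemma 2.** *Fix $\theta,\hat\theta\in\mathbb R^p$ and let $\Delta=\theta-\hat\theta$.*

*(a) Let $\Pi$ project onto the column space of $X$, and put $R=\{\|\Pi(Y-X\hat\theta)\|^2-\operatorname{rank}\Pi\}/n$. For large $n$, w.h.p.*
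$$\big|R-\|\Delta\|_\Sigma^2\big|\le C\Big(\frac{\sqrt{n\wedge p}}n+\frac{\|\Delta\|_\Sigma+\|\Delta\|_\Sigma^2}{\sqrt n}\Big)\le\frac{\|\Delta\|_\Sigma^2}2+C'\frac{\sqrt{n\wedge p}}n.$$

*(b) Let $\|\Delta\|\le1$ and $\|M\|\le\Lambda$. Put $Z_i=MX_i(Y_i-X_i^T\hat\theta)$ and $\bar Z=n^{-1/2}\sum_iZ_i$, so that $E\bar Z=\sqrt nM\Sigma\Delta$. There is $V=V(\kappa,\Lambda)\ge1$ such that $EZ_1Z_1^T\preceq VI$ and*
$$P(|\bar Z_j-E\bar Z_j|>t)\le2e^{-t^2/V},\qquad0\le t\le\sqrt n.$$

*(c) In addition, let $k\le\sqrt p$ and $\ell\le cn$, and fix $w\in\mathbb R^p$ and a set $S$ with $|S|\le2k$. Put*
$$\nu=w+E\bar Z,\qquad t^2=2V\log(e\sqrt p/k),\qquad J=\{j:|w_j+\bar Z_j|>2t\}.$$
*Then w.h.p. $|J|\le C(k^2+\#\{j:|\nu_j|>t\})$ and $\|\nu_{S\setminus J}\|^2\le Ckt^2$.*

*Proof.* For (a), write $nR=\|X\Delta\|^2+2\varepsilon^TX\Delta+(\varepsilon^T\Pi\varepsilon-\operatorname{rank}\Pi)$ and apply Chebyshev's inequality to each term.

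For (b), every $u^TZ_i$ with $\|u\|=1$ is a product of two sub-Gaussian variables of bounded norm. Its second moment is therefore bounded, and Bernstein's inequality applies.

For (c), an index with $|\nu_j|\le t$ belongs to $J$ with probability at most $k^2/p$. For $j\notin J$ we have $\nu_j^2\le8t^2+2(\bar Z_j-E\bar Z_j)^2$. Markov's inequality gives both claims. ∎

#### 3.3.2. Inverting $\Sigma$ on sparse vectors

**Lemma 3.** *Let $r(s)\le c$. From $X$ one can compute matrices $M,\tilde\Sigma$ of operator norm at most $\Lambda$ such that w.h.p.*
$$|u^T(M\Sigma-I)v|+|u^T(\tilde\Sigma-\Sigma)v|\le C\sqrt{r(s)}\qquad\text{for all unit vectors }u,v\in B_0(s).$$

*Proof.* Let $\|A\|_{(s)}$ be the supremum of $|u^TAv|$ over such $u,v$. Take for $\tilde\Sigma$ a minimiser of $\|A-\hat\Sigma\|_{(s)}$ subject to $\|A\|\le\Lambda$. Since $\Sigma$ is feasible, (13) gives the bound for $\tilde\Sigma$.

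Let $\mathcal N=-\mathcal N$ be a union of $1/4$-nets of the unit spheres of all $s$-dimensional coordinate subspaces, with $\log|\mathcal N|\le Cnr(s)$. Then $\|A\|_{(s)}\le2\max_{u,v\in\mathcal N}u^TAv$.

Put $\lambda=\sqrt{r(s)}$. We construct $M_1,\dots,M_n$ recursively, with $M_t$ depending only on $X_1,\dots,X_{t-1}$. For $u,v\in\mathcal N$, let
$$g_t(u,v)=u^T(I-M_tX_tX_t^T)v,\qquad\bar g_t(u,v)=u^T(I-M_t\Sigma)v,$$
so that $\bar g_t$ is the conditional mean of $g_t$ given the past. Define probability weights on $\mathcal N^2$, and a matrix, by
$$w_t(u,v)\propto\exp\Big\{\lambda\sum_{i<t}g_i(u,v)\Big\},\qquad B_t=\sum_{u,v}w_t(u,v)\,uv^T.$$
Take a polar decomposition $B_t=O_t|B_t|$ with $O_t$ orthogonal, and set $M_t=\Lambda O_t$.

Whatever the unknown $\Sigma\succeq\Lambda^{-1}I$ may be, this choice gives
$$\sum_{u,v}w_t(u,v)\bar g_t(u,v)=\operatorname{tr}B_t-\Lambda\operatorname{tr}(|B_t|\Sigma)\le\operatorname{tr}B_t-\operatorname{tr}|B_t|\le0.\tag{15}$$

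Given the past, $g_t$ has bounded sub-exponential norm. Since $\lambda$ is small, $e^{\lambda g_t}$ has conditional mean at most $1+\lambda\bar g_t+C\lambda^2$, and $e^{\lambda(\bar g_t-g_t)}$ has conditional mean at most $e^{C\lambda^2}$. By (15) and induction,
$$E\sum_{u,v}e^{\lambda\sum_tg_t(u,v)}\le|\mathcal N|^2e^{Cn\lambda^2},\qquad E\sum_{u,v}e^{\lambda\sum_t(\bar g_t-g_t)(u,v)}\le|\mathcal N|^2e^{Cn\lambda^2}.$$
Markov's inequality now shows that w.h.p.
$$\max_{u,v}\frac1n\sum_t\bar g_t(u,v)\le C\Big(\frac{\log|\mathcal N|}{n\lambda}+\lambda\Big)\le C\lambda.$$
The matrix $M=n^{-1}\sum_tM_t$ has the required properties. ∎

#### 3.3.3. Unbiased estimation of band-limited functions

**Lemma 4.** *In the setting of Lemma 2(b), fix $w\in\mathbb R^p$ and let $\nu=w+E\bar Z$. Let $f(y)=\int e^{ity}\,m(dt)$ be real, with $m$ a finite complex measure of compact support. For an independent $N\sim\mathrm{Poisson}(n)$, put*
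$$\hat f_j=\int e^{itw_j}\prod_{i=1}^N\Big(1+\frac{itZ_{ij}}{\sqrt n}\Big)\,m(dt).$$
*Then $\hat f_j$ is real, $E\hat f_j=f(\nu_j)$, and*
$$\operatorname{Cov}(\hat f)\preceq\operatorname{diag}\Big(\sum_{q\ge1}\frac{V^q}{q!}f^{(q)}(\nu_j)^2\Big)_{j\le p}.$$

Two blocks supply the $N$ observations, except on an event of probability $e^{-cn}$, which we add to the errors.

*Proof.* Since $f$ is real, $m$ is Hermitian and $\hat f_j$ is real. For i.i.d. integrable $\xi_i$ we have $E\prod_{i\le N}(1+\xi_i)=e^{nE\xi_1}$. This gives the mean.

Put $\Gamma=EZ_1Z_1^T$. The same identity gives
$$E\hat f_j\hat f_l=\iint e^{it\nu_j+it'\nu_l-tt'\Gamma_{jl}}\,m(dt)\,m(dt')=\sum_{q\ge0}\frac{\Gamma_{jl}^q}{q!}f^{(q)}(\nu_j)f^{(q)}(\nu_l).$$
The matrix with entries $\Gamma_{jl}^q$ is a principal submatrix of $\Gamma^{\otimes q}$, so it is bounded by $V^qI$. Removing the term $q=0$ proves the covariance bound. ∎
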